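\documentclass[a4paper,11pt]{article}
\usepackage[a4paper,total={6in,8.6in}]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\xc}{xc}
\newcommand{\E}{\mathbb{E}}
\newcommand{\tv}{d_{\mathrm{TV}}}
\newcommand{\conf}{\mathcal{C}}
\newcommand{\poly}{\mathcal{P}}

\title{On the extension complexity of connectivity polytopes\\ of graphs of bounded treewidth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The extension complexity of a polytope is the least number of inequalities in a linear program that projects onto it. For an $n$-vertex graph of treewidth $k$, dynamic programming gives such linear programs of size $2^{O(k\log k)}n$ for the polytopes of connected subgraphs, Steiner trees, connected vertex covers, connected dominating sets, feedback vertex sets, and Hamiltonian cycles. Algebraic methods solve connectivity problems in time $2^{O(k)}n^{O(1)}$, and it has been open whether linear programs can match them. We prove that they cannot. None of these six polytopes has extended formulations of size $2^{o(k\log k)}n^{O(1)}$, even on graphs of pathwidth $k$. The bound is unconditional, and it is optimal up to the constant in the exponent. The proof rests on a family of valid inequalities for an auxiliary polytope, together with an entropy bound for pairs of perfect matchings whose union is a Hamiltonian cycle.
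\end{abstract}

\section{Introduction}

An \emph{extended formulation} of a polytope $\poly$ is a system of linear equations and inequalities whose solution set is mapped onto $\poly$ by an affine map. Its \emph{size} is the number of inequalities. The \emph{extension complexity} of $\poly$, written $\xc(\poly)$, is the smallest size of an extended formulation. It does not increase when we pass to a face or to an affine image. We write $[m]=\{1,\dots,m\}$, and all logarithms are natural.

By a \emph{connectivity polytope} of a graph $G$ we mean the convex hull of the incidence vectors of one of the following six families:
\begin{enumerate}[(P1)]
\item the vertex sets that induce connected subgraphs;
\item the edge sets of the trees that contain a given set of terminals (Steiner trees);
\item the vertex covers that induce connected subgraphs;
\item the dominating sets that induce connected subgraphs;
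\item the feedback vertex sets;
\item the edge sets of the Hamiltonian cycles.
\end{enumerate}
The first is the connected subgraph polytope, which is the basic model for connectivity requirements in integer programming (see Wang et al.~\cite{WBB}). The last is the traveling salesman polytope of $G$.

A \emph{path decomposition} of $G$ is a sequence of vertex sets, called \emph{bags}, such that every edge lies in some bag and the bags containing any given vertex form a nonempty interval. The \emph{pathwidth} of $G$ is the least possible size of a largest bag, minus one. Treewidth is defined in the same way with a tree in place of the sequence, and so it is at most the pathwidth.

Small treewidth leads to small formulations. Kolman and Kouteck\'y~\cite{KK} showed this for constraint satisfaction problems, and Kolman et al.~\cite{KKT} for all families definable in monadic second-order logic. For local constraints over a fixed domain, the size is $2^{O(k)}n$ on $n$-vertex graphs of treewidth $k$. Aboulker et al.~\cite{AFHMS} and Faenza et al.~\cite{FMP} showed that an exponential dependence on $k$ cannot be avoided.

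Connectivity is not a local constraint. The textbook dynamic programs for (P1)--(P6) store a partition of each bag, and so they have $2^{O(k\log k)}$ states per bag (see~\cite[Chapter~7]{book}). The method of Martin et al.~\cite{MRC} turns them into extended formulations of size $2^{O(k\log k)}n$. We refer to de Oliveira Oliveira and Van den Broeck~\cite{OV} for a general treatment on tree decompositions that includes Hamiltonian cycles.

For algorithms, the factor $\log k$ in the exponent is unnecessary. The Cut\&Count technique of Cygan et al.~\cite{CutCount} solves unweighted connectivity problems in time $2^{O(k)}n^{O(1)}$. Bodlaender et al.~\cite{BCKN} obtained the same running time for weighted problems such as \textsc{Steiner Tree} and \textsc{Traveling Salesman}. This raises the question of whether the connectivity polytopes have extended formulations of size $2^{O(k)}n^{O(1)}$. To our knowledge, no lower bound beyond $2^{\Omega(k)}$ was known for any of them. For (P6), that bound follows from the theorem of Rothvoss~\cite{Rothvoss} applied to the complete graph on $k+1$ vertices.

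The closest earlier work concerns a weaker model. Kluk and Nederlof~\cite{KN} proved that tropical circuits, which model pure dynamic programming, need $2^{\Omega(k\log\log k)}$ gates for \textsc{Traveling Salesman} on certain graphs of pathwidth $k$ with $k^{O(1)}$ vertices. They used a bound of Raz and Spieker~\cite{RS} on the nondeterministic communication complexity of deciding whether two perfect matchings form a Hamiltonian cycle. Zhang~\cite{Zhang} recently replaced the latter bound by an optimal one. Lower bounds for tropical circuits do not carry over to linear programs. Indeed, Kluk and Nederlof proved the same bound for minimum-cost arborescences, whose polytope has an extended formulation of polynomial size on every graph (see Wong~\cite{Wong}).

In this work, we answer the question in the negative and determine the correct dependence on $k$. The only result on extended formulations that the proof needs is the rectangle covering bound.

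\begin{theorem}[Yannakakis~\cite{Yannakakis}, see also~\cite{FMPTW}]\label{thm:cover}
Let $\poly$ be a polytope of dimension at least one. Let $\{g_i\}$ be a finite family of affine functions that are nonnegative on $\poly$, and let $\{y_j\}$ be a finite family of points of $\poly$. Then the set $\{(i,j): g_i(y_j)>0\}$ is a union of at most $\xc(\poly)$ sets of the form $A\times B$.
\end{theorem}

\subsection*{Contributions}

Our main result is the following.

\begin{theorem}\label{thm:main}
There are constants $c>0$ and $b_0$ with the following property. For each of the types \textup{(P1)--(P6)} and all integers $b\ge b_0$ and $k\ge b^5$, there is a graph of pathwidth at most $k$ with at most $k^{b^5}$ vertices \textup{(}and a set of terminals, for \textup{(P2))} whose polytope of that type has extension complexity at least $b^{ck}$.
\end{theorem}

\begin{corollary}\label{cor:main}
The following hold for each of the types \textup{(P1)--(P6)}.
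\begin{enumerate}[(i)]
\item For every $\delta\in(0,1)$ and every sufficiently large $k$, there is a graph of pathwidth at most $k$ with at most $2^{k^\delta}$ vertices whose polytope has extension complexity at least $k^{c\delta k/7}$.
\item The polytopes of $n$-vertex graphs of pathwidth at most $k$ do not have extended formulations of size $2^{o(k\log k)}n^{O(1)}$. The same is true for treewidth.
\item For every constant $D$ and every sufficiently large $k$, there is a graph of pathwidth at most $k$ with $k^{O_D(1)}$ vertices whose polytope has extension complexity at least $D^k$.
\end{enumerate}
\end{corollary}

Thus the formulations obtained from the textbook dynamic programs are optimal up to the constant in the exponent, although the dynamic programs are not optimal as algorithms.

In Section~\ref{sec:matchings}, we show that two independent tuples of perfect matchings with high entropy are very unlikely to form a Hamiltonian cycle in every coordinate. The case of a single coordinate is due to Zhang~\cite{Zhang}, up to constants, and we give a different proof of it.

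In Section~\ref{sec:configuration}, we introduce the configuration polytope and a family of valid inequalities for it, and we derive a lower bound on its extension complexity. This is the step that passes from communication complexity to arbitrary linear programs.

In Section~\ref{sec:graphs}, we obtain the configuration polytope as a projection of a face of each connectivity polytope, on graphs of small pathwidth, and we complete the proofs of Theorem~\ref{thm:main} and Corollary~\ref{cor:main}. Section~\ref{sec:further} lists some open questions.

\section{Hamiltonian pairs of random matchings}\label{sec:matchings}

From now on, $b$ is an integer larger than a sufficiently large absolute constant $b_0$. Fix disjoint sets $U$ and $V$ of size $b$. A \emph{matching} always means a perfect matching between $U$ and $V$. If $X$ is a matching and $v\in V$, then $X(v)\in U$ denotes the partner of $v$. The edges of two matchings $X$ and $Y$, counted with multiplicity, form vertex-disjoint cycles. We call the pair $(X,Y)$ \emph{Hamiltonian} if they form a single cycle. Every matching forms a Hamiltonian pair with exactly $(b-1)!$ matchings.

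We write $H$ for entropy, $I$ for mutual information, $D(\cdot\,\|\,\cdot)$ for relative entropy, and $\tv$ for total variation distance. Recall that $\sum_u\min\{p(u),q(u)\}=1-\tv(p,q)$, and that $2\tv(p,q)^2\le D(p\,\|\,q)$ by Pinsker's inequality.

\subsection{A single pair}

The goal of this subsection is Proposition~\ref{prop:single}. Zhang~\cite{Zhang} proved a bound of this form by contracting an edge and solving a recurrence. We need explicit constants, and we obtain them by looking for a short cycle directly. The first step is a conditioning argument in the spirit of correlation rounding (see Barak et al.~\cite{BRS}).

A random matching $X$ is \emph{stable} if every function $\varphi$ satisfies
\[
\sum_{v\in V} I\big(X(v);\varphi(X)\big)\le H(\varphi(X))\log b .
\]

\begin{lemma}\label{lem:stable}
For every random matching $X$, there is a function $\theta$ such that $H(\theta(X))\le b$ and $X$ is stable conditioned on any value of $\theta(X)$.
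\end{lemma}
\begin{proof}
Identify a function $\theta$ with the partition of the set of matchings into its fibres, and choose $\theta$ to maximize
\[
\Phi(\theta)=\sum_{v\in V} I\big(X(v);\theta(X)\big)-H(\theta(X))\log b .
\]
A constant function has $\Phi=0$, and the sum is at most $b\log b$. Hence $H(\theta(X))\le b$.

Let $X'$ be $X$ conditioned on a fibre of probability $p>0$. By the chain rule, splitting this fibre according to a function $\varphi$ changes $\Phi$ by
\[
p\Big(\sum_{v\in V} I\big(X'(v);\varphi(X')\big)-H(\varphi(X'))\log b\Big).
\]
By the choice of $\theta$, this is at most zero. So $X'$ is stable.
\end{proof}

\begin{lemma}\label{lem:cycle}
Let $X$ and $Y$ be independent stable random matchings with $H(X)+H(Y)\ge(2-\frac1{500})\,b\log b$. Then $(X,Y)$ is non-Hamiltonian with probability at least $2b^{-2}$.
\end{lemma}
\begin{proof}
We may assume that $(X,Y)$ is non-Hamiltonian with probability at most $1/b$. Put
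\[
\ell=\lceil 2b^{1/10}\rceil,\qquad s=2\ell,\qquad \eta=\frac1{30\ell^2}.
\]
Choose $u_1\in U$ uniformly and independently of $(X,Y)$. Define $u_i\in U$ and $v_i\in V$ for all integers $i$ by
\[
u_i=X(v_i),\qquad u_{i+1}=Y(v_i),
\]
and put $Z_i=(u_i,v_i)$. Each single vertex $u_i$ or $v_i$ is uniform and independent of $(X,Y)$. In particular, the sequence $(Z_i)$ is stationary. We shall bound from below the probability that $u_i=u_j$ for some $1\le i<j\le s$.

\medskip
\emph{Step 1: each step of the walk has high entropy.}
Let
\[
h_t=H(Z_0\mid Z_1,\dots,Z_t)=H(Z_0\mid Z_{-t},\dots,Z_{-1}),
\]
where the equality holds by stationarity. The numbers $h_t$ are nonincreasing and at most $2\log b$. The sequence $Z_1,\dots,Z_b$ reveals whether $(X,Y)$ is Hamiltonian, and in that case it determines $(X,Y)$. Hence
\[
H(X,Y)\le \sum_{t=0}^{b-1}h_t+\frac1b\cdot 2b\log b\le bh_s+(2s+2)\log b .
\]
It follows that $h_s\ge(2-\frac1{250})\log b$. A single vertex has entropy at most $\log b$, and so each of
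\begin{equation}\label{eq:entropies}
H(v_i\mid Z_{i+1},\dots,Z_{i+s}),\qquad
H(v_i\mid u_i,Z_{i-s},\dots,Z_{i-1}),\qquad
H(u_i\mid v_{i-1},v_i)
\end{equation}
is at least $h_s-\log b\ge(1-\frac1{250})\log b$.

Let $H(\xi\mid W)$ be one of the entropies in~\eqref{eq:entropies}, and let $L$ be a set determined by $W$. We claim that
\begin{equation}\label{eq:fano}
\Pr\big[\xi\in L\text{ and }|L|\le b^{9/10}\big]\le \frac1{20}.
\end{equation}
Indeed, let $p$ denote this probability. Conditioning on whether the event occurs gives $H(\xi\mid W)\le\log2+(1-p/10)\log b$. Thus $p\le\frac1{25}+10\log 2/\log b\le\frac1{20}$.

\medskip
\emph{Step 2: a short piece of the walk changes few marginals.}
For $v\in V$, let $M_v$ and $N_v$ be the distributions of $X(v)$ and $Y(v)$. For a fixed edge set $E$, let $M_v^E$ be the distribution of $X(v)$ given $E\subseteq X$, and let $N_v^E$ be that of $Y(v)$ given $E\subseteq Y$. For $i<j\le i+s$, define the random sets
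\begin{align*}
E_{ij}&=\{u_tv_t: i<t<j\}, & B_{ij}&=\{v\in V:\tv(M_v^{E_{ij}},M_v)>\eta\},\\
E'_{ij}&=\{v_{t-1}u_t: i<t<j\}, & B'_{ij}&=\{v\in V:\tv(N_v^{E'_{ij}},N_v)>\eta\}.
\end{align*}
Note that $E_{ij}\subseteq X$ and $E'_{ij}\subseteq Y$.

Fix the values of $Y$ and $u_{i+1}$, which does not change the distribution of $X$. Then $(v_{i+1},\dots,v_{j-1})$ is a function $\varphi(X)$ of entropy at most $s\log b$, and it determines $E_{ij}$. Moreover, $\varphi(X)$ takes a given attainable value if and only if $X$ contains the corresponding edge set. Therefore the expectation of $\sum_v D(M_v^{E_{ij}}\,\|\,M_v)$ equals $\sum_v I(X(v);\varphi(X))$, which is at most $s\log^2b$ by stability. Averaging over $Y$ and $u_{i+1}$ and using Pinsker's inequality, we obtain
\[
\E|B_{ij}|\le \frac{s\log^2b}{2\eta^2}.
\]
The same bound holds for $B'_{ij}$, by fixing $X$ and $v_i$ and taking $\varphi(Y)=(u_{i+1},\dots,u_{j-1})$.

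Let $B_i=\bigcup_{j=i+1}^{i+s}B_{ij}$ and $B'_j=\bigcup_{i=j-s}^{j-1}B'_{ij}$. Both sets have expected size $O(b^{3/5}\log^2b)$. So each has more than $b^{9/10}$ elements with probability at most $1/20$. The set $B_i$ is determined by $Z_{i+1},\dots,Z_{i+s}$, and $B'_j$ is determined by $u_{j-1}$ and $Z_{j-1-s},\dots,Z_{j-2}$. Hence~\eqref{eq:fano} gives
\begin{equation}\label{eq:bad}
\Pr[v_i\in B_i]\le\frac1{10}\qquad\text{and}\qquad \Pr[v_{j-1}\in B'_j]\le\frac1{10}.
\end{equation}

\medskip
\emph{Step 3: two marginals along the walk overlap.}
Let
\[
L_i=\Big\{u\in U: M_{v_i}(u)\ge\frac1{20b}\ \text{ and }\ N_{v_{i-1}}(u)\ge\frac1{20b}\Big\}.
\]
Given $v_i$, the vertex $u_i$ has distribution $M_{v_i}$. Given $v_{i-1}$, it has distribution $N_{v_{i-1}}$. Thus $\Pr[u_i\notin L_i]\le 1/10$. Since $L_i$ is determined by $v_{i-1}$ and $v_i$, inequality~\eqref{eq:fano} yields $\Pr[|L_i|\le b^{9/10}]\le3/20$.

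Call an index $i$ \emph{good} if $|L_i|>b^{9/10}$, $v_i\notin B_i$, and $v_{i-1}\notin B'_i$. By the last bound and~\eqref{eq:bad}, an index fails to be good with probability at most $7/20$. By Markov's inequality, with probability at least $3/10$ there are $\ell$ good indices in $[s]$.

Suppose that this happens. The corresponding $\ell$ sets $L_i$ have total size at least $2b$, and their union has size at most $b$. So their pairwise intersections have total size at least $b$. Hence there are good indices $i<j$ in $[s]$ with $|L_i\cap L_j|\ge2b/\ell^2$, and then
\[
\sum_{u\in U}\min\{M_{v_i}(u),N_{v_{j-1}}(u)\}\ge\frac{2b}{\ell^2}\cdot\frac1{20b}=3\eta .
\]
For any $1\le i<j\le s$, write $p_{ij}=M_{v_i}^{E_{ij}}$ and $q_{ij}=N_{v_{j-1}}^{E'_{ij}}$. For the good pair just found, these are within distance $\eta$ of $M_{v_i}$ and $N_{v_{j-1}}$, respectively. So $\sum_u\min\{p_{ij}(u),q_{ij}(u)\}\ge\eta$, and the Cauchy--Schwarz inequality gives $\sum_u p_{ij}(u)q_{ij}(u)\ge\eta^2/b$. We conclude that
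\begin{equation}\label{eq:overlap}
\sum_{1\le i<j\le s}\E\sum_{u\in U}p_{ij}(u)q_{ij}(u)\ge\frac{3\eta^2}{10b}.
\end{equation}

\medskip
\emph{Step 4: the walk closes.}
Fix $1\le i<j\le s$, and condition on the value of $(v_i,Z_{i+1},\dots,Z_{j-1})$. This amounts to prescribing $v_i$ and requiring that $X$ and $Y$ contain the prescribed sets $E_{ij}$ and $E'_{ij}$. As $v_i$, $X$, and $Y$ are independent, the vertices $u_i=X(v_i)$ and $u_j=Y(v_{j-1})$ are conditionally independent, with distributions $p_{ij}$ and $q_{ij}$. Thus the term of~\eqref{eq:overlap} indexed by $(i,j)$ equals $\Pr[u_i=u_j]$.

It follows that some pair $i<j$ satisfies
\[
\Pr[u_i=u_j]\ge\frac{3\eta^2}{10bs^2}=\Omega(b^{-8/5}),
\]
which is at least $2b^{-2}$ for large $b$. Since $0<j-i<b$, the event $u_i=u_j$ implies that $(X,Y)$ is not Hamiltonian.
\end{proof}

\begin{proposition}\label{prop:single}
Let $X$ and $Y$ be independent random matchings with $H(X)+H(Y)\ge(2-\frac1{1500})\,b\log b$. Then $(X,Y)$ is non-Hamiltonian with probability at least $b^{-2}$.
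\end{proposition}
\begin{proof}
Apply Lemma~\ref{lem:stable} to $X$ and to $Y$, and condition on the values of the two resulting functions. This gives independent stable matchings $X'$ and $Y'$. The quantity $2b\log b-H(X')-H(Y')$ is nonnegative, and its average over the conditioning is at most $\frac1{1500}b\log b+2b\le\frac1{1000}b\log b$. By Markov's inequality, Lemma~\ref{lem:cycle} applies to $X'$ and $Y'$ with probability at least $1/2$.
\end{proof}

\subsection{Many pairs}

Let $r$ be a positive integer. A \emph{word} is an $r$-tuple of matchings. Two words $(X_1,\dots,X_r)$ and $(Y_1,\dots,Y_r)$ are \emph{compatible} if $(X_i,Y_i)$ is Hamiltonian for every $i\in[r]$. Put $\varepsilon=10^{-4}$, and call a random word \emph{diffuse} if it takes no value with probability greater than $b^{-(1-\varepsilon)br}$.

We amplify Proposition~\ref{prop:single} by the conditioning argument familiar from parallel repetition (see Raz~\cite{Raz}).

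\begin{proposition}\label{prop:many}
Two independent diffuse words are compatible with probability at most $\exp(-r/(3b^2))$.
\end{proposition}
\begin{proof}
Let $\mu$ be the joint distribution of the two words. Suppose that they are compatible with probability $\exp(-\lambda)$, where $\lambda<r/(3b^2)$. Let $\nu$ be $\mu$ conditioned on compatibility, and let $P=(X_1,\dots,X_r)$ and $Q=(Y_1,\dots,Y_r)$ have joint distribution $\nu$. Since $\nu\le\exp(\lambda)\mu$ pointwise and $\mu$ is a product distribution,
\[
H(P,Q)\ge2(1-\varepsilon)br\log b-\lambda\qquad\text{and}\qquad I(P;Q)\le D(\nu\,\|\,\mu)=\lambda .
\]
Let $W_i=(X_1,Y_1,\dots,X_{i-1},Y_{i-1})$. The chain rule gives
\[
\sum_{i\in[r]}H(X_i,Y_i\mid W_i)=H(P,Q)\qquad\text{and}\qquad\sum_{i\in[r]}I(X_i;Y_i\mid W_i)\le I(P;Q).
\]
For the second relation, we use repeatedly that $I(A,A';B,B')\ge I(A;B)+I(A';B'\mid A,B)$.

Choose $i\in[r]$ uniformly, and choose a value $w$ according to the distribution of $W_i$. The nonnegative quantities
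\[
2b\log b-H(X_i,Y_i\mid W_i=w)\qquad\text{and}\qquad I(X_i;Y_i\mid W_i=w)
\]
have means less than $2\varepsilon b\log b+1$ and $1/(3b^2)$, respectively. By Markov's inequality, there are $i$ and $w$ for which the first is less than $6\varepsilon b\log b+3\le\frac1{1500}b\log b$ and the second is less than $b^{-2}$.

Let $\tau$ be the distribution of $(X_i,Y_i)$ given $W_i=w$, and let $\tau'$ be the product of its two marginals. The entropy of $\tau'$ is at least that of $\tau$. By Proposition~\ref{prop:single}, the Hamiltonian pairs have probability at most $1-b^{-2}$ under $\tau'$. They have probability one under $\tau$. Hence
\[
I(X_i;Y_i\mid W_i=w)=D(\tau\,\|\,\tau')\ge-\log(1-b^{-2})\ge b^{-2},
\]
a contradiction.
\end{proof}

\section{The configuration polytope}\label{sec:configuration}

Let $m\ge3$ be an odd integer. The elements of $[m]$ are called \emph{rows}, and the two-element subsets of $[m]$ are called \emph{cells}. A \emph{port} is an ordered pair $\pi=(e,f)$ of distinct rows. It belongs to row $e$ and to cell $\{e,f\}$. We arrange the $m-1$ ports $(e,f)$ of row $e$ cyclically, in increasing order of $f$. The successor and the predecessor of a port $\pi$ in this order are denoted by $\pi^+$ and $\pi^-$.

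A \emph{selection} assigns a pair of words $(P_\pi,Q_\pi)$ to every port $\pi$. It is a \emph{configuration} if $P_\pi$ and $Q_\pi$ are compatible for every $\pi$. We regard $P_\pi$ as stored in the cell of $\pi$, and $Q_\pi$ as stored in the cell of $\pi^+$. Accordingly, the \emph{state} of the cell $\{e,f\}$ is
\[
\big(P_{(e,f)},\ Q_{(e,f)^-},\ P_{(f,e)},\ Q_{(f,e)^-}\big).
\]
Every word is stored in exactly one cell. So a selection is the same as an arbitrary choice of one of the $(b!)^{4r}$ possible states for each cell.

For a configuration $T$, define $y(T)_{C,a}=1$ if cell $C$ has state $a$ in $T$, and $y(T)_{C,a}=0$ otherwise. The \emph{configuration polytope} is
\[
\conf(b,r,m)=\conv\{y(T): T\text{ is a configuration}\}.
\]
Observe that a sum of functions, each depending on the state of a single cell, is a linear function of $y(T)$.

\subsection{Valid inequalities}

We first describe the idea. Fix a configuration $T$, and compare another configuration $T'$ with it. The cell of a port $\pi$ does not store the word $P'_{\pi^-}$ of $T'$, but it stores $Q'_{\pi^-}$. If $Q'_{\pi^-}$ is incompatible with the word $P_{\pi^-}$ of $T$, then $P'_{\pi^-}\ne P_{\pi^-}$. In this way one cell can certify a change in the preceding cell of the row. If every change must come with such a certificate, then the words $P_\pi$ of a row change either at all ports or at none. Each row then carries one bit, and any two of these bits meet in a cell. We can therefore express the square of an affine function of the bits, as in the inequalities used by Fiorini et al.~\cite{FMPTW} for the correlation polytope.

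Fix signs $\sigma_e\in\{-1,1\}$ for $e\in[m]$ with $\sum_e\sigma_e=1$. Fix also one port $\pi(e)$ in each row $e$. For configurations $T=(P_\pi,Q_\pi)_\pi$ and $T'=(P'_\pi,Q'_\pi)_\pi$, define
\[
d_\pi=\begin{cases}1&\text{if }P'_\pi\ne P_\pi,\\0&\text{otherwise,}\end{cases}
\qquad
w_\pi=\begin{cases}d_\pi&\text{if $P_{\pi^-}$ and $Q'_{\pi^-}$ are compatible,}\\0&\text{otherwise,}\end{cases}
\]
and let
\begin{equation}\label{eq:g}
g_T(T')=1+\sum_{e\in[m]}(1-2\sigma_e)\,d_{\pi(e)}+2\sum_{e<f}\sigma_e\sigma_f\,d_{(e,f)}d_{(f,e)}+m^2\sum_\pi w_\pi .
\end{equation}
For fixed $T$, both $d_\pi$ and $w_\pi$ depend only on the state in $T'$ of the cell of $\pi$. The ports $(e,f)$ and $(f,e)$ belong to the same cell. Hence $g_T(T')$ is an affine function of $y(T')$.

\begin{lemma}\label{lem:valid}
The following hold for all configurations $T$ and $T'$.
\begin{enumerate}[(i)]
\item $g_T(T')\ge0$ and $g_T(T)=1$.
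\item Let $J\subseteq[m]$ satisfy $\sum_{e\in J}\sigma_e=1$. Suppose that $T$ and $T'$ agree at all ports of the rows outside $J$, and that $P_\pi$ and $Q'_\pi$ are incompatible for every port $\pi$ of a row in $J$. Then $g_T(T')=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
The first three terms of~\eqref{eq:g} add up to at least $1-m-m(m-1)=1-m^2$. So $g_T(T')\ge1$ if $w_\pi=1$ for some port $\pi$.

Suppose now that $w_\pi=0$ for all $\pi$. If $d_\pi=1$, then $P_{\pi^-}$ is incompatible with $Q'_{\pi^-}$. Since $P'_{\pi^-}$ is compatible with $Q'_{\pi^-}$, we get $d_{\pi^-}=1$. The ports of a row $e$ are ordered cyclically, and so $d_\pi$ takes a common value $d_e$ on them. Using $d_e^2=d_e$, we obtain
\begin{equation}\label{eq:square}
g_T(T')=\Big(1-\sum_{e\in[m]}\sigma_ed_e\Big)^2\ge0 .
\end{equation}
If $T'=T$, then all $d_\pi$ and $w_\pi$ vanish, and the value is one. This proves (i).

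In the situation of (ii), we have $d_\pi=w_\pi=0$ in the rows outside $J$. In a row of $J$, we have $w_\pi=0$ by hypothesis. We also have $d_\pi=1$ there, because $Q'_\pi$ is compatible with $P'_\pi$ but not with $P_\pi$. Now (ii) follows from~\eqref{eq:square}.
\end{proof}

\subsection{A lower bound on the extension complexity}

Let $\Omega$ be the set of all $(m-1)$-tuples of compatible pairs of words. A configuration gives each row a \emph{value} in $\Omega$, and the set of configurations is $\Omega^m$. A set $F$ of configurations is \emph{positive} if $g_T(T')>0$ for all $T,T'\in F$. Put
\[
K=(b^\varepsilon/3)^{br}.
\]

We bound the size of a positive set by fixing rows on which it is concentrated, as is common in density increment arguments (see, e.g., G\"o\"os et al.~\cite{GLMWZ}). The purpose of the signs is that rows can be fixed in pairs of opposite sign. The remaining rows then always have signs adding up to one, as Lemma~\ref{lem:valid}(ii) requires.

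\begin{lemma}\label{lem:positive}
Suppose that $r\ge6b^2\log m$. Let $J$ be a set of $2j-1$ rows with $\sum_{e\in J}\sigma_e=1$. Let $F$ be a positive set of configurations that all agree on the rows outside $J$. Then $|F|\le K^{-j}|\Omega|^{2j-1}$.
\end{lemma}
\begin{proof}
We use induction on $j$, and we may assume that $F$ is nonempty. Choose $T$ and $T'$ independently and uniformly from $F$.

Suppose that the random words $P_\pi$ and $Q_\pi$ of $T$ are diffuse for every port $\pi$ of a row in $J$. For each such port, $P_\pi$ and $Q'_\pi$ are then independent and diffuse. By Proposition~\ref{prop:many}, they are compatible with probability at most $m^{-2}$. There are fewer than $m^2$ ports, and so for some outcome all these pairs are incompatible. For this outcome, Lemma~\ref{lem:valid}(ii) gives $g_T(T')=0$, which contradicts the positivity of $F$.

Therefore some row $e\in J$ has a port $\pi$ such that one of $P_\pi$ and $Q_\pi$ equals a fixed word with probability greater than
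\[
b^{-(1-\varepsilon)br}=K(3/b)^{br}\ge K(b!)^{-r}.
\]
All words are compatible with equally many words. So exactly $|\Omega|(b!)^{-r}$ elements of $\Omega$ have the fixed word in that position. By averaging, there is $\omega\in\Omega$ such that the set $F_1$ of configurations in $F$ with value $\omega$ in row $e$ satisfies
\[
|F_1|>K|F|/|\Omega| .
\]

If $j=1$, then $|F_1|\le1$ and the claim follows. If $j>1$, then $J$ contains rows of both signs, and so there is $f\in J$ with $\sigma_f=-\sigma_e$. Let $F_2$ consist of the configurations in $F_1$ that have a fixed most frequent value in row $f$. Then $|F_2|>K|F|/|\Omega|^2$. The induction hypothesis, applied to $F_2$ and $J\setminus\{e,f\}$, gives $|F_2|\le K^{-(j-1)}|\Omega|^{2j-3}$. The two bounds together prove the claim.
\end{proof}

\begin{theorem}\label{thm:configuration}
If $r\ge6b^2\log m$, then $\xc(\conf(b,r,m))\ge b^{\varepsilon br(m+1)/4}$.
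\end{theorem}
\begin{proof}
By Lemma~\ref{lem:valid}(i), we may apply Theorem~\ref{thm:cover} to the functions $g_T$ and the points $y(T')$. Since $g_T(T)=1$, the resulting rectangles $A\times B$ cover every pair $(T,T)$. Hence the sets $A\cap B$ cover $\Omega^m$. Each of these sets is positive. By Lemma~\ref{lem:positive} with $J=[m]$, it has at most $K^{-(m+1)/2}|\Omega|^m$ elements. So there are at least $K^{(m+1)/2}$ rectangles. Finally, $K\ge b^{\varepsilon br/2}$ because $b$ is large.
\end{proof}

\section{From configurations to graphs}\label{sec:graphs}

A word consists of $\Theta(br\log b)$ bits, but the compatibility of two words is a connectivity condition on only $2br$ vertices. This allows us to encode configurations in graphs of pathwidth $O(mbr)$. We say that a polytope \emph{realizes} $\conf(b,r,m)$ if an affine map sends one of its faces onto $\conf(b,r,m)$.

All the constructions have the following part in common. For every port $\pi$ and every $i\in[r]$, take a separate copy of $U\cup V$, called the \emph{block} $(\pi,i)$. Fix $u^*\in U$, and call its copy in a block the \emph{anchor} of that block. We draw the $i$th matchings of $P_\pi$ and $Q_\pi$ on block $(\pi,i)$. A state $a$ of a cell $C$ thus prescribes $t=4br$ edges inside blocks, and we number them from $1$ to $t$. A selection is a configuration if and only if its prescribed edges form a single cycle on every block.

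The bags of our path decompositions are indexed by the pairs $(C,a)$, where $C$ is a cell and $a$ is a state. We order the cells lexicographically, and the states of each cell arbitrarily. The block $(\pi,i)$ is \emph{open} at $(C,a)$ if $C$ lies between the cells of $\pi$ and $\pi^+$ in this order, these two cells included. For a fixed row $e$, the cells $\{e,f\}$ appear in increasing order of $f$. So the blocks of row $e$ that are open at $(C,a)$ belong to at most three ports, namely two consecutive ports and the last port. Hence at most $3mr$ blocks are open at any time. Every block on which $(C,a)$ prescribes an edge is open at $(C,a)$.

Call a graph \emph{narrow} if it has a path decomposition with $\binom m2(b!)^{4r}$ bags, each of size at most $50mbr$.

\subsection{Vertex sets and Steiner trees}

We construct a graph $G$ as follows. Start with the vertices of all blocks, and add a root $\rho$ adjacent to every anchor. For each pair $(C,a)$, add \emph{optional} vertices $z_{C,a,j}$ for $j\in[t]$ and $o_{C,a,j}$ for $j\in[t-1]$. Join $z_{C,a,j}$ to both ends of the $j$th edge prescribed by $(C,a)$, and join $o_{C,a,j}$ to $\rho$. The \emph{check sets} are
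\begin{equation}\label{eq:pairs}
\{z_{C,a,j},\,o_{C,a,j}\}\quad\text{and}\quad\{o_{C,a,j},\,z_{C,a,j+1}\}\qquad\text{for all $(C,a)$ and $j\in[t-1]$,}
\end{equation}
together with
\begin{equation}\label{eq:columns}
\{z_{C,a,j}: a\text{ is a state}\}\qquad\text{for all cells $C$ and $j\in[t]$.}
\end{equation}
For each check set, add a \emph{guard} vertex whose neighborhood is exactly that set. Let $R$ be the set of non-optional vertices of $G$.

The \emph{canonical set} of a selection consists of the vertices $z_{C,a,j}$ for which $a$ is the selected state of $C$, and the vertices $o_{C,a,j}$ for which it is not. Put $\kappa=\binom m2\big((b!)^{4r}(t-1)+1\big)$.

\begin{lemma}\label{lem:canonical}
Let $S$ be a set of optional vertices that meets every check set. Then $|S|\ge\kappa$, and the following are equivalent:
\begin{enumerate}[(i)]
\item $|S|=\kappa$;
\item $S$ meets every check set exactly once;
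\item $S$ is the canonical set of a selection.
\end{enumerate}
If they hold, then $G[R\cup S]$ is connected if and only if the selection is a configuration.
\end{lemma}
\begin{proof}
Fix $j\in[t]$. For each $(C,a)$, the optional vertices of $(C,a)$ other than $z_{C,a,j}$ can be partitioned into $t-1$ sets of the form~\eqref{eq:pairs}. Adding the sets~\eqref{eq:columns} with index $j$, we obtain a partition of all optional vertices into $\kappa$ check sets. Every check set occurs in this partition for some $j$. This proves the inequality and the equivalence of (i) and (ii).

The set $S$ meets each set~\eqref{eq:pairs} exactly once if and only if, for each $(C,a)$, it contains either exactly the $z$-vertices or exactly the $o$-vertices of $(C,a)$. It then meets each set~\eqref{eq:columns} exactly once if and only if the first alternative holds for exactly one state of each cell. So (ii) and (iii) are equivalent.

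If $S$ is canonical, then every guard is a leaf of $G[R\cup S]$. After the guards are deleted, the $o$-vertices are leaves attached to $\rho$. What remains besides $\rho$ is, on each block, a subdivision of the cycles formed by the prescribed edges. It is joined to $\rho$ only through the anchor. The last assertion follows.
\end{proof}

\begin{proposition}\label{prop:vertex}
For each of the types \textup{(P1)--(P5)}, there is a narrow graph whose polytope of that type realizes $\conf(b,r,m)$.
\end{proposition}
\begin{proof}
Let the bag $(C,a)$ consist of $\rho$, the open blocks, the $t$ guards of the sets~\eqref{eq:columns} of $C$, the $2t-1$ optional vertices of $(C,a)$, and the $2t-2$ guards of the sets~\eqref{eq:pairs} of $(C,a)$. This is a path decomposition of $G$ with bags of size at most $6mbr+5t\le13mbr$. The modifications of $G$ made below at most double the size of each bag. Hence all the graphs in this proof are narrow.

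\emph{Connected subgraphs.} Consider the face defined by $x_v=1$ for all $v\in R$. In a connected set containing $R$, every guard has a neighbor, and so every check set is met. By Lemma~\ref{lem:canonical}, the sum of the variables of the optional vertices is at least $\kappa$ on this face. Requiring equality gives a face whose vertices correspond to the configurations. The map $y_{C,a}=x_{z_{C,a,1}}$ sends it onto $\conf(b,r,m)$.

\emph{Steiner trees.} Take $R$ as the set of terminals. By Lemma~\ref{lem:canonical}, every Steiner tree has at least $|R|+\kappa-1$ edges. Equality holds exactly for the spanning trees of the graphs $G[R\cup S]$, where $S$ is the canonical set of a configuration. These trees are the vertices of a face. Such a tree contains the edge joining $z_{C,a,1}$ to the guard of its set~\eqref{eq:columns} if and only if $C$ has state $a$. So projecting onto these edges gives $\conf(b,r,m)$.

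\emph{Connected vertex covers and connected dominating sets.} Attach a new pendant vertex to each vertex of $R$, and consider the face on which the variables of the new vertices are zero. A vertex cover or a dominating set that avoids the new vertices must contain $R$. Conversely, $R$ is both a vertex cover and a dominating set, since the vertices outside $R$ are pairwise nonadjacent and each has a neighbor in $R$. The face is therefore a copy of the first face considered for connected subgraphs.

\emph{Feedback vertex sets.} Delete $\rho$ and all anchors from $G$. For each guard, add a second guard with the same neighborhood. After replacing every variable $x_v$ by $1-x_v$, we may work with the vertex sets that induce forests. Consider the face on which all non-optional vertices are chosen. Two vertices of a check set form a $4$-cycle with its two guards. So the variables of each check set add up to at most one on this face, and we pass to the face on which all these sums equal one.

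By Lemma~\ref{lem:canonical}, the optional vertices chosen at a vertex of this face form a canonical set. For any canonical set, the guards are leaves. The rest of the induced subgraph consists of isolated $o$-vertices and, on each block, of the subdivided cycles with the anchor removed. This is a forest if and only if each block carries a single cycle. Thus the vertices of the face correspond to the configurations, and we project as in the first case.
\end{proof}

\subsection{Hamiltonian cycles}

We use the exclusive-or gadget of Garey et al.~\cite{GJT}, in a form with vertices of degree two. Let $pq$ and $p'q'$ be two edges of a multigraph. Replace them by paths $p\,\alpha_1\alpha_2\alpha_3\alpha_4\,q$ and $p'\beta_1\beta_2\beta_3\beta_4\,q'$ through new vertices. For each $i\in[4]$, add a vertex $\gamma_i$ adjacent to $\alpha_i$ and $\beta_i$. We say that $p\alpha_1$ and $p'\beta_1$ \emph{represent} the two replaced edges, and that every other old edge represents itself.

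\begin{lemma}\label{lem:xor}
The Hamiltonian cycles of the new multigraph correspond bijectively to the Hamiltonian cycles of the old one that contain exactly one of $pq$ and $p'q'$. An old edge is used if and only if its representative is used.
\end{lemma}
\begin{proof}
A Hamiltonian cycle of the new multigraph contains both edges at each $\gamma_i$. So it contains exactly one more edge at each $\alpha_i$ and each $\beta_i$. On each of the two paths, it therefore uses either the first, third, and fifth edges, or the second and fourth edges. The same choice on both paths creates a $6$-cycle, which is impossible. Different choices give a single path through the twelve new vertices, which joins either $p$ to $q$ or $p'$ to $q'$. Exchanging this path with the corresponding old edge gives the bijection.
\end{proof}

\begin{proposition}\label{prop:tsp}
There is a narrow graph whose polytope of type \textup{(P6)} realizes $\conf(b,r,m)$.
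\end{proposition}
\begin{proof}
We first build a multigraph $G_0$. Take the vertices of all blocks. For every $(C,a)$ and $j\in[t]$, add the $j$th edge prescribed by $(C,a)$, and call this edge $z_{C,a,j}$. Split the anchor of each block $(\pi,i)$ into an \emph{entrance}, which keeps the edges that come from choices of $P_\pi$, and an \emph{exit}, which keeps those that come from choices of $Q_\pi$.

For every $(C,a)$ and $j\in[t-1]$, add a pair of new vertices, also called an entrance and an exit. Join them by two parallel edges, and call one of these edges $o_{C,a,j}$. We refer to the blocks and to these pairs as \emph{pieces}. Arrange the pieces in a cyclic order, to be specified below, and add a \emph{ring edge} from the exit of each piece to the entrance of the next one.

Call a Hamiltonian cycle of $G_0$ \emph{proper} if it contains all ring edges and exactly one edge of each set~\eqref{eq:pairs}, now read as a set of edges. For each $(C,a)$, a proper cycle contains all or none of the edges $z_{C,a,j}$. In the former case, we say that it \emph{uses} the state $a$ of $C$.

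Let $\pi$ be a port of a cell $C$. The edges at the entrance of block $(\pi,1)$ are one ring edge and one edge for each state of $C$. Hence a proper cycle uses exactly one state of each cell, and so it defines a selection. On each block, the edges of a selection form a path from the entrance to the exit, together with some cycles. There are no such cycles on any block if and only if the selection is a configuration. Thus every proper cycle defines a configuration. Conversely, every configuration extends to a proper cycle, which takes $o_{C,a,j}$ if $a$ is not the state of $C$ and the parallel edge otherwise.

Now insert the gadget of Lemma~\ref{lem:xor} for each set~\eqref{eq:pairs} in turn, always using the current representatives of its two edges. All the edges $z_{C,a,j}$ and $o_{C,a,j}$ get subdivided, so the result is a simple graph $G_1$. The Hamiltonian cycles of $G_1$ that contain all ring edges are the vertices of a face, and they correspond to the proper cycles of $G_0$. Projecting this face onto the representatives of the edges $z_{C,a,1}$ gives $\conf(b,r,m)$.

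It remains to choose the cyclic order so that $G_1$ is narrow. Put into the bag $(C,a)$ the open blocks, the $t-1$ pairs of $(C,a)$, and the vertices of the $2(t-1)$ gadgets of $(C,a)$. These bags cover all edges except the ring edges, and each piece occupies an interval of bags. Order the pieces by their first bag, breaking ties arbitrarily. Add the entrance of the first piece to every bag. For each piece but the last, add its exit to all bags from its own first bag to the first bag of the next piece. This covers the ring edges and adds at most two vertices to each bag. Every bag now has size at most
\[
3mr(2b+1)+26t+2\le9mbr+105br\le50mbr,
\]
where we used $m\ge3$.
\end{proof}

\subsection{Choice of the parameters}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $r=\lceil b^3\log k\rceil$, and let $m$ be the largest odd integer with $50mbr\le k$. Since $b\le k^{1/5}$ and $k$ is large, we have $150br\le300k^{4/5}\log k\le k$. Hence $m\ge3$. Moreover, $r\ge6b^2\log m$ and $m+1\ge k/(100br)$.

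Take the narrow graph given by Proposition~\ref{prop:vertex} or Proposition~\ref{prop:tsp}. Its pathwidth is at most $k$, and its number of vertices is at most
\[
k\binom m2(b!)^{4r}\le k^3b^{4br}\le k^{3+8b^4\log b}\le k^{b^5}.
\]
Its polytope realizes $\conf(b,r,m)$. By Theorem~\ref{thm:configuration}, this polytope has extension complexity at least $b^{\varepsilon br(m+1)/4}\ge b^{\varepsilon k/400}$. So we may take $c=\varepsilon/400$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
For (i), take $b=\lfloor k^{\delta/6}\rfloor$ in Theorem~\ref{thm:main}. If $k$ is large, then $k^{b^5}\le2^{k^\delta}$ and $b\ge k^{\delta/7}$. For the graphs in (i) with $\delta=1/2$, we have $n^{O(1)}=2^{O(\sqrt k)}$, while the extension complexity is $2^{\Omega(k\log k)}$. This proves (ii) for pathwidth, and hence also for treewidth. For (iii), take a constant $b\ge b_0$ with $b^c\ge D$.
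\end{proof}

\section{Further research}\label{sec:further}

The graphs in Corollary~\ref{cor:main}(i) have subexponentially many vertices, which suffices to determine the dependence on the width. For graphs with $k^{O(1)}$ vertices, we have proved only the weaker bound in Corollary~\ref{cor:main}(iii). We do not know whether the extension complexity can be $2^{\Omega(k\log k)}$ in that range. Our graphs are large because every state of a cell has its own variable. Reaching this bound with polynomially many vertices would seem to require a replacement for the compatibility test in~\eqref{eq:g} that is linear in far fewer variables.

A second direction concerns semidefinite programming. Theorem~\ref{thm:cover} does not apply to semidefinite formulations, and our inequalities are built around the square in~\eqref{eq:square}. It would be interesting to decide whether the connectivity polytopes have semidefinite extended formulations of size $2^{O(k)}n^{O(1)}$.

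Finally, we have not optimized the constant $c$. For each of the six polytopes, one may ask for the infimum of the numbers $\gamma$ such that extended formulations of size $k^{\gamma k}n^{O(1)}$ exist on graphs of treewidth $k$. Corollary~\ref{cor:main} shows that this infimum is positive.

\end{document}
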